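\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\Note}{\noindent{\bf Note:} }
\begin{document}

\title{Verifiability, Genericity, and Surplus Extraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that under a generic common prior on the universal type space, private information is verifiable. One fixed test of the agents' reports accepts the truth and rejects any unilateral lie, each with probability one, even with two agents. As a result a single auction, independent of the prior and of attitudes to risk, generically extracts the full surplus exactly, with no side bets and with ex post individual rationality. With three or more bidders this can be done in dominant strategies. With two or more, all but $\varepsilon$ of the surplus can be extracted in a unique equilibrium. More generally, every individually rational social choice rule is generically Bayesian implementable, and with three or more agents every rule is. Ex post implementation takes one more agent in each case, and all four thresholds are sharp. Genericity is topological. It holds both in the weak topology used by Chen and Xiong (2013) and in a finer topology that requires beliefs of all orders to be uniformly close.
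\end{abstract}

\section{Introduction}

Mechanism design explains rents and inefficiency by the need to make agents reveal what they know. Cr\'emer and McLean (1985, 1988) showed that correlation undermines this explanation. On a fixed finite type space, under a condition on beliefs that typically holds, a seller can recover all information rents by adding side bets on the reports of other agents. McAfee and Reny (1992) obtained the corresponding result for a continuum of types, where extraction is virtual: the seller leaves at most $\varepsilon$, for any $\varepsilon>0$. Lopomo, Rigotti, and Shannon (2022) trace these results to the detectability of types from their beliefs. They show that exact extraction can fail under McAfee and Reny's condition, and they point to extraction beyond risk neutrality as a direction for further work.

There have been two leading responses. The first objects to the bets, which can be very large and which leave truthful agents with losses. Robert (1991) shows that on a fixed finite type space, risk aversion or limited liability restores rents for priors close to independence. The second objects to fixing the type space, and asks what is typical among all common priors on the universal type space. Heifetz and Neeman (2006) show that the priors permitting extraction are small in a geometric and a measure-theoretic sense. Chen and Xiong (2013) show that they are nonetheless topologically generic, and Gizatulina and Hellwig (2017) show the same for McAfee and Reny's condition. These genericity theorems concern virtual extraction from risk neutral agents, with unlimited liability and interim participation constraints. They leave the first response intact.

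In this paper we show that on the universal type space the bets are generically unnecessary. We construct one set $K$ of type profiles with the following property. Under a generic common prior the true profile lies in $K$ with probability one, while an agent who misreports in any way is certain that the reported profile will lie outside $K$. A designer who checks membership in $K$ can therefore treat private information as verifiable. This holds with two agents, although each remains uncertain about the other, and it holds when each agent has only two possible payoff types.

It follows that the seller can sell to the highest bidder at that bidder's reported value when the reports lie in $K$, and keep the object otherwise. This auction extracts the surplus exactly. It is ex post individually rational, and it depends neither on the prior nor on the bidders' utility for money. Variants give dominant strategies when there are at least three bidders, and a unique equilibrium at an arbitrarily small cost in revenue. The argument is not specific to auctions and needs no transfers. The table gives the exact number of agents from which all social choice rules of each kind are generically implementable.

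\begin{center}
\begin{tabular}{l|cc}
 & Bayesian & ex post\\ \hline
individually rational rules & 2 & 3\\
all rules & 3 & 4
\end{tabular}
\end{center}

\noindent In particular, the conclusion of Myerson and Satterthwaite (1983) fails for a generic prior. One can read these results as a much stronger form of the Cr\'emer--McLean paradox, or as evidence against using topological genericity to select among models. We return to this in section 7.

The proof has two steps. First we give the agents passwords, which carry no information about payoffs but allow them to authenticate each other's reports, and we record the passwords in a small perturbation of first-order beliefs. This yields an approximate test that works on an open set of priors coming close to every prior. Then we combine a sequence of such tests into an exact one, using the common prior and the Borel--Cantelli lemma.

The passwords are standard in cryptography, where they appear as authentication codes (Gilbert, MacWilliams, and Sloane, 1974) and are combined with secret sharing (Shamir, 1979; Rabin and Ben-Or, 1989). Related devices are used in communication games by Forges (1990) and Vida and Forges (2013). Kr\"ahmer (2020) lets a designer cross-check reports by secretly randomizing the information she discloses. In that work the device is supplied by a designer or by a communication protocol. Here nothing is supplied: a generic prior already contains such a device, and it makes no errors. Bergemann, Morris, and Veiel (2024) show that information structures in which distinct types have distinct first-order beliefs are dense, an idea on which our perturbation builds. For three or more agents, our result implies that information is generically nonexclusive in the sense of Postlewaite and Schmeidler (1986), a condition long known to relax incentive constraints.

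Section 2 collects facts about belief hierarchies, and section 3 defines the notions of implementation and extraction. Section 4 constructs the approximate tests. Section 5 proves the main theorem, and section 6 derives its consequences and shows that they are sharp. Section 7 discusses the results and gives a counterpart for random finite type spaces. Two proofs are deferred to the appendix.

\section{Preliminaries}

There are $n\ge2$ agents. Agent $i$ knows his payoff type $\theta_i\in\Theta_i$, where $\Theta_i$ is a compact metric space with at least two points and diameter at most one. For a family of sets $(E_i)$ we write $E=\prod_iE_i$ and $E_{-i}=\prod_{j\ne i}E_j$. The set of Borel probability measures on a space $E$ is denoted $\Delta(E)$. Finite products of metric spaces carry the maximum metric, and $\Delta(E)$ carries the Prohorov metric. We will use the fact that two laws are within Prohorov distance $\eta$ if they can be coupled so that the draws are within $\eta$ with probability at least $1-\eta$.

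Let $Z_i^0=\Theta_i$. For $h\ge1$ let $Z_i^{<h}=\prod_{l<h}Z_i^l$ and $Z_i^h=\Delta(Z_{-i}^{<h})$. Thus $Z_i^h$ is the space of beliefs of order $h$. Give $Z_i=\prod_{h\ge0}Z_i^h$ the product topology.

\begin{definition}
A \emph{type space} consists of standard Borel spaces $\Omega_i$ and Borel maps $\vartheta_i:\Omega_i\to\Theta_i$ and $\beta_i:\Omega_i\to\Delta(\Omega_{-i})$. A \emph{common prior} for it is a measure $p\in\Delta(\Omega)$ such that, for each $i$, $\beta_i(\omega_i)$ is a version of the conditional law of $\omega_{-i}$ given $\omega_i$.
\end{definition}

\begin{theorem}\label{thm:mz}
There are compact sets $T_i\subseteq Z_i$ and continuous maps $\pi_i:T_i\to\Delta(T_{-i})$ with the following properties. For $h\ge1$, the marginal of $\pi_i(t_i)$ on $Z_{-i}^{<h}$ is $t_i^h$. For every type space there are Borel maps $\tau_i:\Omega_i\to T_i$ such that
\[
\tau_i(\omega_i)^0=\vartheta_i(\omega_i)
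\quad\mbox{and}\quad
\pi_i(\tau_i(\omega_i))=\beta_i(\omega_i)\circ\tau_{-i}^{-1}.
\]
\end{theorem}

This is the universal type space of Mertens and Zamir (1985) and Brandenburger and Dekel (1993), in the version with known own payoff types used by Heifetz and Neeman (2006) and Chen and Xiong (2013). Write $\theta_i(t_i)=t_i^0$, and let $\cP\subseteq\Delta(T)$ be the convex set of its common priors.

\Note If $p$ is a common prior for any type space, then $p\circ\tau^{-1}\in\cP$. The reason is that the conditional law of $\tau_{-i}(\omega_{-i})$ given $\omega_i$ is $\pi_i(\tau_i(\omega_i))$.

For $E\subseteq T$, we also write $E_i$, $E_{ij}$ and $E_{-i}$ for the projections of $E$ on $T_i$, $T_i\times T_j$ and $T_{-i}$. For Borel $E$ let
\[
\pi_i(t_i)[E]=\pi_i(t_i)\{t_{-i}:(t_i,t_{-i})\in E\},
\]
and say that $t_i$ is \emph{certain of} $E$ if this equals one. For $\mu\in\cP$ we have $\mu(E)=\int\pi_i(t_i)[E]\,d\mu$. So if $\mu(E)=1$, almost every type is certain of $E$.

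Let $\rho^h$ denote the metric on $Z_i^h$, and set
\[
d(t_i,s_i)=\sup_{h\ge0}2^{-h}\rho^h(t_i^h,s_i^h),
\qquad
d^u(t_i,s_i)=\sup_{h\ge0}\rho^h(t_i^h,s_i^h).
\]
For profiles, take the maximum over agents. The metric $d$ induces the product topology, and open, closed and Borel subsets of $T$ always refer to this topology. The metric $d^u\ge d$ is the uniform-weak metric of Chen, Di Tillio, Faingold, and Xiong (2010), under which nearby types behave similarly in all games. For $\mu,\mu'\in\cP$ let
\[
D(\mu,\mu')=\inf\{\eta>0:\lambda(d^u>\eta)\le\eta\mbox{ for some coupling $\lambda$ of $\mu$ and $\mu'$}\}.
\]

\begin{lemma}\label{lem:complete}
The set $\cP$ is weakly compact. The function $D$ is a complete metric on $\cP$, and its topology is at least as fine as the weak topology.
\end{lemma}

The proof is in the appendix.

\begin{definition}
A set of common priors is \emph{generic} if it contains a countable intersection of subsets of $\cP$, each of which is weakly open and $D$-dense.
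\end{definition}

\Note A generic set is residual in both topologies, and by Baire's theorem it is dense in both. Chen and Xiong (2013) require only that it be residual in the weak topology.

\section{Set-up and Implementation Notions}

An \emph{environment} is a standard Borel space $A$ of outcomes together with bounded Borel utilities $U_i:A\times\Theta\to{\bf R}$, extended to lotteries by taking expectations. Values may be interdependent, and there need not be transfers. A \emph{rule} is a Borel map $f:T\to\Delta(A)$. It is \emph{individually rational} if there is a status quo $a_0\in A$ such that
\[
U_i(f(t),\theta(t))\ge U_i(a_0,\theta(t))\qquad\forall i,\ \forall t\in T.
\]
A direct \emph{mechanism} is a Borel map $g:T\to\Delta(A)$ from reports to outcomes.

\begin{definition}
A mechanism $g$ is \emph{Bayesian incentive compatible} at $\mu\in\cP$ if, for each $i$ and $\mu$-almost every $t_i$,
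\[
\int\big[U_i(g(t),\theta(t))-U_i(g(s_i,t_{-i}),\theta(t))\big]\,\pi_i(t_i)(dt_{-i})\ge0\qquad\forall s_i\in T_i.
\]
It is \emph{ex post incentive compatible} at $\mu$ if, for $\mu$-almost every $t$, the integrand is nonnegative for all $i$ and all $s_i\in T_i$. A rule $f$ is Bayesian (ex post) \emph{implementable} at $\mu$ if it agrees $\mu$-almost everywhere with a mechanism that is Bayesian (ex post) incentive compatible at $\mu$.
\end{definition}

\Note The exceptional null set does not depend on the lie $s_i$, and agents may report any element of the universal type space.

In an \emph{auction}, $\Theta_i\subseteq[0,1]$ is a set of private values for one object, and an outcome specifies who gets the object and what each bidder pays. A bidder who pays $c$ has utility $u_i(\theta_i-c)$ if he gets the object and $u_i(-c)$ otherwise. We assume only that $u_i:{\bf R}\to{\bf R}$ is continuous and strictly increasing, with $u_i(0)=0$. Each auction below uses bounded payments. An auction is \emph{ex post individually rational} if a truthful bidder never has negative utility.

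\begin{definition}
An auction achieves \emph{full extraction without bets} at $\mu$ if it is ex post individually rational and Bayesian incentive compatible at $\mu$, and $\mu$-almost surely a bidder with the highest value gets the object and pays that value, while the others pay nothing.
\end{definition}

Revenue then equals $\max_i\theta_i$ in almost every state. Truthful bidders bear no risk, and need no funds beyond their values.

\section{Detectability and Approximate Tests}

We begin with an example showing how one agent can detect another's lies without knowing anything about the truth.

\noindent{\bf Example 1:} Two bidders have independent values, each equally likely to be $\frac12$ or $1$. Bidder 2 observes a table with two passwords, one for each possible value of bidder 1, drawn independently and uniformly from $\{1,\dots,q\}$. Bidder 1 observes only the password that belongs to his true value. A second table is drawn with the roles reversed. The bidders' belief hierarchies about values are the same as without the passwords. Yet if the seller asks for values, passwords and tables, a bidder who misreports his value must guess a password, and he succeeds with probability $1/q$. \hfill$\diamondsuit$

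The passwords in this example leave no trace in the universal type space. To be useful there, they must be readable from belief hierarchies, and must remain so when the prior is perturbed. The next definition states what we need.

\begin{definition}
Let $\delta\in(0,1)$. An open set $O\subseteq T$ is a \emph{$\delta$-test} if
\begin{itemize}
\item[(a)] whenever $t,t'\in O$ agree in two coordinates, $d(t,t')\le\delta$;
\item[(b)] whenever $t_i\in O_i$, $d(s_i,t_i)>\delta$ and $j\ne i$,
\[
\pi_i(t_i)\{t_{-i}:(s_i,t_j)\in O_{ij}\}\le\delta.
\]
\end{itemize}
\end{definition}

\Note The definition does not refer to a prior.

A single test can be passed, with high probability, by a small perturbation of any prior.

\begin{theorem}\label{thm:test}
For each $\delta\in(0,1)$ there is a $\delta$-test $O$ with the following property. For every $\mu\in\cP$ there exists $\mu'\in\cP$ with $D(\mu,\mu')\le\delta$ and $\mu'(O)>1-\delta^2$.
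\end{theorem}

\begin{proof}
Fix an integer $q>5n/\delta^2$ and let $\gamma=1/q$. Then $5\gamma<\delta$ and $n\gamma<\delta^2$.

\emph{Step 1: keys.} Let $X_i$ be a finite partition of $T_i$ into nonempty Borel cells of $d$-diameter at most $\gamma$, and let $x_i(t_i)$ be the cell containing $t_i$. Identify the finite set $X=\prod_iX_i$ with a cyclic group.

Given $x\in X$, make the following independent uniform draws. For each ordered pair $i\ne j$, draw a table $H_{ij}:X_i\to\{1,\dots,q\}$. For each pair $i<j$, draw a share $r_{ij}\in X$, and put $r_{ji}=x-r_{ij}$. The \emph{key} of agent $i$ is
\[
w_i=\big(H_{ij}(x_i),\,H_{ji},\,r_{ij}\big)_{j\ne i}\in
W_i:=\prod_{j\ne i}\Big(\{1,\dots,q\}\times\{1,\dots,q\}^{X_j}\times X\Big).
\]
Let $\kappa(\cdot\mid x)$ be the law of $w=(w_1,\dots,w_n)$. Call $y_i=(x_i,w_i)\in Y_i:=X_i\times W_i$ a \emph{label}, and let $V\subseteq Y$ be the set of label profiles with $\kappa(w\mid x)>0$. Write $V_{ij}$ for its projection on $Y_i\times Y_j$. Then:
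\begin{itemize}
\item[(K1)] For every $x$, the key $w_i$ is uniform on $W_i$.
\item[(K2)] Two elements of $V$ that agree in two coordinates have the same $x$.
\item[(K3)] Fix $x$, $w_i$, $j\ne i$, and a label $y_i'=(x_i',w_i')$ with $x_i'\ne x_i$. Under $\kappa(\cdot\mid x)$, conditional on $w_i$, the probability that $(y_i',y_j)\in V_{ij}$ is at most $\gamma$.
\end{itemize}
Property (K1) holds because the entries of $w_i$ are uniform and come from distinct draws. Property (K2) holds because $x=r_{ij}+r_{ji}$. For (K3), the table $H_{ij}$ is part of $y_j$, so $(y_i',y_j)\in V_{ij}$ requires $H_{ij}(x_i')$ to equal the corresponding password in $w_i'$. But $H_{ij}(x_i')$ is uniform and independent of $w_i$.

\emph{Step 2: the test.} For each $j$ choose distinct points $\theta_j^-,\theta_j^+\in\Theta_j$. For each $i$ choose a continuous $\varphi_i:\Theta_{-i}\to[0,1]$ with $\varphi_i(\theta_{-i}^-)=0$ and $\varphi_i(\theta_{-i}^+)=1$. The first-order expectation
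\[
e_i(t_i)=\int\varphi_i\,dt_i^1
\]
is continuous in $t_i$. We will read the label from $e_i$ modulo $\gamma$. Choose pairwise disjoint closed arcs $I_i(y_i)$, $y_i\in Y_i$, of positive length in the circle ${\bf R}/\gamma{\bf Z}$. Let
\[
C_i(y_i)=\{t_i:e_i(t_i)\bmod\gamma\in I_i(y_i)\},
\qquad
F_j(y_i')=\bigcup_{y_j:\,(y_i',y_j)\in V_{ij}}C_j(y_j).
\]
All these sets are closed, and for each $i$ the sets $C_i(y_i)$ are pairwise disjoint. For $y_i=(x_i,w_i)$, let $N_i(y_i)\subseteq C_i(y_i)$ be the set of types $t_i$ such that
\begin{itemize}
\item[(N1)] $e_i(t_i)\bmod\gamma$ lies in the interior of $I_i(y_i)$;
\item[(N2)] the $d$-distance from $t_i$ to the cell $x_i$ is less than $2\gamma$;
\item[(N3)] $\pi_i(t_i)\{t_{-i}:t_j\in F_j(y_i')\}<\delta$ for all $j\ne i$ and all $y_i'$ with $x_i'\ne x_i$.
\end{itemize}
The probability of a closed set is upper semicontinuous in the measure, and (N3) consists of finitely many inequalities. Hence $N_i(y_i)$ is open, and so is
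\[
O=\bigcup_{y\in V}\prod_iN_i(y_i).
\]

By (N2), if $y_i$ and $y_i'$ have the same cell, any point of $N_i(y_i)$ is within $5\gamma<\delta$ of any point of $N_i(y_i')$. If $t,t'\in O$ agree in two coordinates, then so do their label profiles. These have the same $x$ by (K2), which gives (a).

For (b), let $t_i\in N_i(y_i)$ and $d(s_i,t_i)>\delta$. If $s_i\notin O_i$, the event in (b) is empty. Otherwise $s_i\in N_i(y_i')$ for a unique $y_i'$, and necessarily $x_i'\ne x_i$. Then $(s_i,t_j)\in O_{ij}$ implies $t_j\in F_j(y_i')$, and (b) follows from (N3). Thus $O$ is a $\delta$-test.

\emph{Step 3: the perturbation.} For $(t_i,w_i)\in T_i\times W_i$, let $c_i(t_i,w_i)$ be the unique number in $[0,1)$ for which
\begin{equation}\label{eq:code}
(1-\gamma)e_i(t_i)+\gamma\,c_i(t_i,w_i)
\end{equation}
is congruent modulo $\gamma$ to the midpoint of $I_i(x_i(t_i),w_i)$. The function $c_i$ is Borel.

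Let $\Omega_i=(T_i\times W_i)\cup\{+,-\}$. Type $(t_i,w_i)$ has payoff type $\theta_i(t_i)$, and type $\pm$ has payoff type $\theta_i^\pm$. Given $\mu\in\cP$, define $p\in\Delta(\Omega)$ as follows. Draw $t$ from $\mu$ and then $w$ from $\kappa(\cdot\mid x(t))$. Independently, draw $\iota\in\{0,1,\dots,n\}$ with probabilities proportional to $(1-\gamma,\gamma,\dots,\gamma)$.
\begin{itemize}
\item If $\iota=0$, every agent $j$ has type $(t_j,w_j)$.
\item If $\iota=i\ge1$, agent $i$ has type $(t_i,w_i)$. With probability $c_i(t_i,w_i)$ all the other agents have type $+$, and otherwise they all have type $-$.
\end{itemize}
The probability that $\iota\ne0$ is at most $n\gamma$.

An agent of type $(t_i,w_i)$ knows that $\iota\in\{0,i\}$, and by (K1) his key is independent of $t$. Hence the following is a version of his conditional belief, and we take it as $\beta_i(t_i,w_i)$ for every $(t_i,w_i)$. With probability $1-\gamma$ the others have types $(t_j,w_j)_{j\ne i}$, where $t_{-i}$ has law $\pi_i(t_i)$ and $w_{-i}$ is drawn from $\kappa(\cdot\mid x(t))$ conditional on $w_i$. With probability $\gamma c_i(t_i,w_i)$ they all have type $+$, and with the remaining probability they all have type $-$. The beliefs of types $\pm$ are given by Bayes' rule when it applies, and are arbitrary otherwise. This defines a type space with common prior $p$. Let $\mu'=p\circ\tau^{-1}\in\cP$.

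\emph{Step 4: the estimates.} We claim that
\begin{equation}\label{eq:close}
d^u(\tau_i(t_i,w_i),t_i)\le\gamma\qquad\forall i,\ \forall(t_i,w_i).
\end{equation}
At order zero the two hierarchies coincide. Suppose the bound holds at all orders below $h$, for all agents and all pairs $(t_j,w_j)$. The description of $\beta_i(t_i,w_i)$ couples it with $\pi_i(t_i)$ so that, with probability $1-\gamma$, $\omega_j=(t_j,w_j)$ for all $j\ne i$. On that event the projections of $\tau_{-i}(\omega_{-i})$ and $t_{-i}$ on $Z_{-i}^{<h}$ are within $\gamma$. So the beliefs of order $h$ are within Prohorov distance $\gamma$, and (\ref{eq:close}) follows by induction. The joint law of $t$ and $\tau(\omega)$ is a coupling of $\mu$ and $\mu'$, and it shows that $D(\mu,\mu')\le n\gamma\le\delta$.

Next we claim that $\tau_i(t_i,w_i)\in N_i(y_i)$, where $y_i=(x_i(t_i),w_i)$. The number $e_i(\tau_i(t_i,w_i))$ equals (\ref{eq:code}), which gives (N1). Condition (N2) follows from (\ref{eq:close}). For (N3), condition (N1) for agent $j$ shows that $\tau_j(t_j,w_j)\in F_j(y_i')$ only if $(y_i',y_j)\in V_{ij}$, where $y_j=(x_j(t_j),w_j)$. By (K3), the probability in (N3) is therefore at most $(1-\gamma)\gamma+\gamma<\delta$.

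Thus $\tau(\omega)\in O$ almost surely on the event $\iota=0$, and $\mu'(O)\ge1-n\gamma>1-\delta^2$.
\end{proof}

\section{Verifiability and Generic Priors}

We now pass from approximate tests to an exact one. A generic prior passes infinitely many tests in a sequence with high probability, but which ones depends on the prior. A liar might then try to pass tests that were not meant for his true type, and for these condition (b) says nothing. The common prior closes this gap, because it is unlikely that one agent expects a test to be passed when the true profile fails it.

\begin{theorem}\label{thm:main}
There are Borel sets $K\subseteq R\subseteq T$ with the following properties.
\begin{itemize}
\item[(i)] $\mu(R)=1$ for every $\mu\in\cP$, and $\mu(K)=1$ for a generic set of $\mu\in\cP$.
\item[(ii)] If $t\in R$ and $t'\in K$ agree in two coordinates, then $t=t'$.
\item[(iii)] If $t_i$ is certain of $R$, then for every $s_i\ne t_i$ and every $j\ne i$,
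\[
\pi_i(t_i)\{t_{-i}:(s_i,t_j)\in K_{ij}\}=0.
\]
\end{itemize}
\end{theorem}

\begin{proof}
For $k\ge1$ let $\delta_k=2^{-k}$, and let $O^k$ be the $\delta_k$-test given by Theorem \ref{thm:test}. Define the Borel sets
\begin{align*}
B_i^k&=\{t_i:\pi_i(t_i)[O^k]\ge1-\delta_k\},\qquad B^k=\prod_iB_i^k,\\
R&=\{t:\mbox{for all large $k$ and all $i$, }\ t_i\in B_i^k\Rightarrow t\in O^k\},\\
K&=\{t\in R:t\in B^k\mbox{ for infinitely many }k\}.
\end{align*}

For (i), let $\mu\in\cP$. Then
\[
\mu\{t:t_i\in B_i^k,\ t\notin O^k\}
=\int_{\{t_i\in B_i^k\}}\big(1-\pi_i(t_i)[O^k]\big)\,d\mu\le\delta_k.
\]
The Borel--Cantelli lemma gives $\mu(R)=1$. Next let
\[
\mathcal G_m=\bigcup_{k\ge m}\{\mu\in\cP:\mu(O^k)>1-\delta_k^2\}.
\]
This set is weakly open because each $O^k$ is open, and it is $D$-dense by Theorem \ref{thm:test}. So $\mathcal G=\bigcap_m\mathcal G_m$ is generic. If $\mu(O^k)>1-\delta_k^2$, Markov's inequality gives $\mu\{t:t_i\notin B_i^k\}\le\delta_k$ for each $i$, and hence $\mu(B^k)\ge1-n\delta_k$. For $\mu\in\mathcal G$ this holds for infinitely many $k$. Therefore
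\[
\mu\big(\limsup_kB^k\big)\ge\limsup_k\mu(B^k)=1,
\]
and $\mu(K)=1$.

Parts (ii) and (iii) rest on the following observation.
\begin{itemize}
\item[$(*)$] If $t\in R$ and $t'\in K$ agree in some coordinate $j$, then there are infinitely many $k$ for which $t$ and $t'$ both lie in $O^k$.
\end{itemize}
Indeed, $t_j=t_j'\in B_j^k$ for infinitely many $k$, and both profiles are in $R$.

For (ii), observation $(*)$ and condition (a) give $d(t,t')\le\delta_k$ for infinitely many $k$. Thus $t=t'$. In particular, the projection of $K$ on any two or more coordinates is injective. By the Lusin--Souslin theorem, an injective Borel map between standard Borel spaces has a Borel image and a Borel inverse. So $K_{ij}$ is Borel.

For (iii), let $t_i$ be certain of $R$, and fix $s_i\ne t_i$ and $j\ne i$. Let
\[
J=\{k:t_i\in O_i^k\mbox{ and }\delta_k<d(s_i,t_i)\},
\qquad
E^k=\{t_{-i}:(s_i,t_j)\in O_{ij}^k\}.
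\]
By condition (b), $\pi_i(t_i)(E^k)\le\delta_k$ for $k\in J$. Hence $\pi_i(t_i)$-almost every $t_{-i}$ satisfies $(t_i,t_{-i})\in R$ and lies in $E^k$ for only finitely many $k\in J$. Fix such a $t_{-i}$, and suppose some $t'\in K$ has $t_i'=s_i$ and $t_j'=t_j$. By $(*)$, both $t=(t_i,t_{-i})$ and $t'$ lie in $O^k$ for infinitely many $k$. For every such $k$ that is large enough, $k\in J$ and $t_{-i}\in E^k$. This is a contradiction, so $(s_i,t_j)\notin K_{ij}$.
\end{proof}

We fix these sets $K$ and $R$ for the rest of the paper.

\begin{definition}
A prior $\mu\in\cP$ is \emph{verifiable} if $\mu(K)=1$.
\end{definition}

\Note Under a verifiable prior almost every type is certain of $K$. For such a type $t_i$, let $z$ be the indicator of $\{t_{-i}:(t_i,t_{-i})\notin K\}$. Then $z$ has expectation zero for $t_i$, and by (iii) it has expectation one for every other such type. So, if Borel contracts are allowed in place of continuous ones, all these types are strongly detectable in the sense of Lopomo, Rigotti, and Shannon (2022). In fact their beliefs are mutually singular.

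\Note By (ii), under a verifiable prior any two agents together know the types of all the agents.

\section{Implementation and Surplus Extraction}

We first treat general environments, and then specialize to auctions. The generic set of priors is the same throughout. It does not depend on the environment or on the rule.

\begin{theorem}\label{thm:impl}
At every verifiable prior, and in every environment:
\begin{itemize}
\item[(i)] Every individually rational rule is Bayesian implementable, and is ex post implementable if $n\ge3$.
\item[(ii)] Every rule is Bayesian implementable if $n\ge3$, and is ex post implementable if $n\ge4$.
\end{itemize}
In each case the mechanism does not depend on the prior, and it is incentive compatible in the stated sense at every $\mu\in\cP$.
\end{theorem}

\begin{proof}
Recall that under any $\mu\in\cP$, almost every profile lies in $R$ and almost every type is certain of $R$.

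For (i), let $g=f$ on $K$ and $g=a_0$ elsewhere. When all reports are truthful, every agent gets at least his status quo utility at every profile. Let $t_i$ be certain of $R$ and let $s_i\ne t_i$. By Theorem \ref{thm:main}(iii), reporting $s_i$ leads to $a_0$ with $\pi_i(t_i)$-probability one. Thus $g$ is Bayesian incentive compatible. If $n\ge3$ and $t\in R$, then $(s_i,t_{-i})$ agrees with $t$ in two coordinates, so it is not in $K$ by Theorem \ref{thm:main}(ii). Thus $g$ is ex post incentive compatible.

For (ii), let $n\ge3$, and let $\psi_i:K_{-i}\to K$ be the Borel inverse of the projection. For $s\in T$, the set of profiles in $K$ that differ from $s$ in at most one coordinate is
\[
L(s)=\{\psi_i(s_{-i}):1\le i\le n,\ s_{-i}\in K_{-i}\}.
\]
Set $g(s)=f(t')$ if $L(s)$ is a singleton $\{t'\}$, and let $g(s)$ be a fixed outcome otherwise. Then $g$ is Borel.

Let $t\in R$ and $s=(s_i,t_{-i})$. Clearly $K\cap\{t\}\subseteq L(s)$. Suppose $t'\in L(s)$ and $t'\ne t$. Then $t'$ agrees with $s$ in at least $n-1$ coordinates, and by Theorem \ref{thm:main}(ii) it agrees with $t$ in at most one. This forces $n=3$, $s_i\ne t_i$, and $(s_i,t_j)\in K_{ij}$ for some $j\ne i$. Outside this case $L(s)=K\cap\{t\}=L(t)$, and so $g(s)=g(t)$.

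Taking $s=t$ shows that $g=f$ on $K$. If $n\ge4$, no agent can change the outcome at any $t\in R$. If $n=3$ and $t_i$ is certain of $R$, then by Theorem \ref{thm:main}(iii) each lie changes the outcome with probability zero.
\end{proof}

\noindent{\bf Example 2:} A seller with cost $\theta_1\in[0,1]$ faces a buyer with value $\theta_2\in[0,1]$. Let $f$ prescribe trade at price $(\theta_1+\theta_2)/2$ when $\theta_2\ge\theta_1$, and no trade otherwise. Taking no trade as the status quo, $f$ is individually rational. At a generic prior, the mechanism in Theorem \ref{thm:impl}(i) is therefore Bayesian incentive compatible, efficient, ex post individually rational, and ex post budget balanced. The independent priors for which Myerson and Satterthwaite (1983) prove this impossible are $D$-limits of verifiable priors. \hfill$\diamondsuit$

We turn to surplus extraction. Ties between reported values are broken in favor of the lowest index.

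\begin{theorem}\label{thm:auction}
There is an auction, depending neither on the prior nor on the utilities $u_i$, that achieves full extraction without bets at every verifiable prior. If $n\ge3$, it can be chosen so that truthful reporting is a dominant strategy for every type in the universal type space.
\end{theorem}

\begin{proof}
The rule that sells to the highest bidder at his value is individually rational, with no sale and no payments as the status quo. The mechanism in Theorem \ref{thm:impl}(i) gives the first claim.

Now let $n\ge3$. Define a reserve price $b_i(t_{-i})$ as the value of bidder $i$ in the profile $\psi_i(t_{-i})$ if $t_{-i}\in K_{-i}$, and as zero otherwise. The bidder $i$ with the highest reported value gets the object if that value is at least $b_i(t_{-i})$, in which case he pays
\[
P_i(t_{-i})=\max\Big\{b_i(t_{-i}),\ \max_{j\ne i}\theta_j(t_j)\Big\}.
\]
There are no other payments. Each bidder faces a price that does not depend on his own report. He buys if his reported value is above it, and does not buy if his reported value is below it. Hence truthful reporting is dominant and ex post individually rational. If $t\in K$, then $b_i(t_{-i})=\theta_i(t_i)$ for all $i$, so the highest bidder buys at his value.
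\end{proof}

The second auction has the form of Ronen's (2001) lookahead auction. In both auctions bidders earn nothing, so incentives are weak and there are other equilibria. A small sacrifice of revenue removes this defect. We use the random price method of Becker, DeGroot, and Marschak (1964), together with the order-by-order elicitation of beliefs of Dekel, Fudenberg, and Morris (2006). Following Roth and Malouf (1979), scores are paid in lottery tickets, so that attitudes to risk do not matter. An equilibrium at $\mu$ is a profile of Borel mixed strategies under which $\mu$-almost every type plays a best response.

\begin{theorem}\label{thm:unique}
For each $\varepsilon\in(0,1)$ there is an ex post individually rational indirect auction, depending neither on the prior nor on the utilities $u_i$, with the following property. At every verifiable prior $\mu$ it has a unique equilibrium up to null sets, and expected revenue in that equilibrium is at least $\int\max_i\theta_i\,d\mu-\varepsilon$.
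\end{theorem}

\begin{proof}
Each bidder submits a \emph{testimony} $z_i\in Z_i$ and a \emph{claim} $s_i\in T_i$. His claim is \emph{confirmed} if $(s_i,z_{-i})\in K$. For each $i$ and $h\ge1$, let $(\xi_{ihl})_{l\ge1}$ be dense among the continuous functions from $Z_{-i}^{<h}$ to $[0,1]$, and set
\[
S_i(z)=\sum_{h,l\ge1}2^{-h-l}\Big[1-\Big(\int\xi_{ihl}\,dz_i^h-\xi_{ihl}(z_{-i}^{<h})\Big)^2\Big]\in[0,1].
\]
With probability $1-\varepsilon/2$ the seller attempts a sale. The bidder with the highest claimed value buys at that value if his claim is confirmed, and otherwise there is no sale. With probability $\varepsilon/2$ the seller instead picks a bidder $i$ and one of the following three rewards uniformly at random.
\begin{enumerate}
\item A number $c$ is drawn uniformly from $[0,1]$. The bidder gets the object for free if $z_i^0>c$, and gets $c$ in cash otherwise.
\item The bidder gets one unit of cash with probability $S_i(z)$.
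\item The bidder gets one unit of cash if his claim is confirmed.
\end{enumerate}
A bidder whose claim is true never has negative utility.

A bidder's testimony affects his own utility only through the first two rewards, and his claim affects it only through the sale and the third reward. So his expected utility is additively separable in $s_i,z_i^0,z_i^1,\dots$. These components can be chosen independently, and hence a best response optimizes each of them.

The term involving $z_i^0$ is a positive multiple of
\[
z_i^0u_i(\theta_i)+\int_{z_i^0}^1u_i(c)\,dc,
\]
which is uniquely maximized at $z_i^0=\theta_i$. Suppose that in some equilibrium all testimony of order below $h$ is almost surely true. Then for almost every $t_i$, the term involving $z_i^h$ is a constant minus a positive multiple of
\[
\sum_{l\ge1}2^{-l}\Big(\int\xi_{ihl}\,dz_i^h-\int\xi_{ihl}\,dt_i^h\Big)^2.
\]
This sum vanishes only at $z_i^h=t_i^h$. By induction, $z=t$ almost surely in every equilibrium.

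Given true testimony from the others, consider a type $t_i$ that is certain of $K$. By Theorem \ref{thm:main}(iii), a false claim is confirmed with probability zero, so it earns nothing from the sale or from the third reward. The true claim earns nothing from the sale, but it earns the third reward whenever that reward is drawn for him. Thus the true claim is uniquely optimal.

These calculations show both that $z_i=s_i=t_i$ is an equilibrium and that every equilibrium agrees with it almost surely. No reward costs more than one, so revenue is at least $(1-\varepsilon/2)\int\max_i\theta_i\,d\mu-\varepsilon/2$. Since $\max_i\theta_i\le1$, the bound follows.
\end{proof}

Finally, none of the bounds on $n$ in Theorem \ref{thm:impl} can be lowered. With one agent fewer, it is failure that is generic. Part (iii) below is a zero-sum argument of the kind used by Kattwinkel, Niemeyer, Preusser, and Winter (2022).

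\begin{theorem}\label{thm:sharp}
In each of the following cases there is an environment with two outcomes, and a rule with the stated property at every prior in a weakly open and $D$-dense set.
\begin{itemize}
\item[(i)] $n=2$, and the rule is individually rational but not ex post implementable.
\item[(ii)] $n=3$, and the rule is not ex post implementable.
\item[(iii)] $n=2$, and the rule is not Bayesian implementable.
\end{itemize}
\end{theorem}

\begin{proof}
Let $A=\{0,1\}$, and identify a lottery with the probability of outcome $1$. Fix a nonconstant continuous $\chi:\Theta_2\to[0,1]$. Let $f(t)=\chi(\theta_2(t_2))$ and $U_2(a,\theta)=a$. Let $v(t_1)$ be the variance of $\chi(\theta_2)$ under $\pi_1(t_1)$, and set
\[
\mathcal U=\Big\{\mu\in\cP:\int v\,d\mu>0\Big\}.
\]
Since $v$ is continuous, $\mathcal U$ is weakly open. It contains a prior $\mu_0$ generated by independent payoff types. For any $\mu\in\cP$ and $\eta\in(0,1)$, the mixture $(1-\eta)\mu+\eta\mu_0$ lies in $\mathcal U$ and is within $D$-distance $\eta$ of $\mu$. So $\mathcal U$ is $D$-dense.

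Fix $\mu\in\mathcal U$, and suppose $g$ implements $f$ ex post. There is a Borel set of full measure on which $g=f$ and all the ex post constraints hold. Some $t_1$ with $v(t_1)>0$ is certain of this set. The set therefore contains profiles $t$ and $t'$ with $t_1=t_1'$ and $f(t)<f(t')$.

For (i), let $U_1=0$, so that $f$ is individually rational with status quo $0$. Agent 2 gains at $t$ by reporting $t_2'$, a contradiction.

For (ii), let $U_1=0$ and $U_3(a,\theta)=-a$. The constraints of agent 3 at $t'$ and of agent 2 at $t$ give
\[
f(t')\le g(t_1,t_2',t_3)\le f(t),
\]
again a contradiction.

For (iii), let $U_1(a,\theta)=-a$, and suppose instead that $g$ implements $f$ in the Bayesian sense. Let $\bar g_i(t_i)=\int g(t)\,\pi_i(t_i)(dt_{-i})$. Take any types $t_1$ and $t_2$ whose incentive constraints hold. Type $t_1$ cannot gain by drawing his report from $\pi_2(t_2)$, and type $t_2$ cannot gain by drawing his report from $\pi_1(t_1)$. Hence
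\[
\bar g_1(t_1)\le\iint g(s_1,s_2)\,\pi_2(t_2)(ds_1)\,\pi_1(t_1)(ds_2)\le\bar g_2(t_2).
\]
Integrating over $t_1$ gives $\bar g_2\ge\int\bar g_1\,d\mu=\int\bar g_2\,d\mu$ almost surely. So $\bar g_2$ is almost surely constant. But $\bar g_2=\chi(\theta_2)$ almost surely, which contradicts $\mu\in\mathcal U$.
\end{proof}

\section{Discussion}

Risk aversion, limited liability and ex post participation constraints are common explanations for why sellers do not extract the full surplus. By the standard of genericity in Chen and Xiong (2013), they do not suffice, even in combination. With three or more bidders, adding a requirement of dominant strategies does not suffice either. The conclusion survives in the metric $D$, so it does not come from the insensitivity of the product topology to beliefs of high order.

The results have clear limits. The exact test is discontinuous and reads beliefs to infinite precision, and we have considered only unilateral deviations. Verifiable priors have mutually singular beliefs, so the results do not cover a continuum of types whose beliefs vary continuously in norm. Nor do they conflict with Heifetz and Neeman (2006), since a residual set can be negligible in a measure-theoretic sense. A reader who finds verifiable priors implausible must therefore reject the standard of genericity, and defend information rents by a substantive restriction on beliefs.

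Approximate versions are less delicate. Let $O$ be a $\delta$-test, and sell to the highest bidder at his reported value when the reports lie in $O$. On the open set of priors with $\mu(O)>1-\delta^2$, truthful reporting yields all but $\delta^2$ of the surplus. A risk neutral type in $O_i$ gains at most $\delta$ by lying, since a lie either changes his reported value by at most $\delta$ or is accepted with probability at most $\delta$.

Something also survives when typical priors are defined by Lebesgue measure on a finite type space. Suppose each bidder has $m$ types, with arbitrary nonrandom values in $[0,1]$. Draw the prior on $\{1,\dots,m\}^n$ from the symmetric Dirichlet distribution with parameter $\alpha>0$. The case $\alpha=1$ is the uniform distribution on the simplex. The auction may now depend on the prior and on the utilities.

\begin{theorem}\label{thm:random}
Fix $\varepsilon>0$ and the utilities $u_i$.
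\begin{itemize}
\item[(i)] Let $\alpha>0$, and let each $u_i$ be unbounded below, as it is if it is concave. With probability tending to one as $m\to\infty$, there is a Bayesian incentive compatible auction that gives every type nonnegative expected utility and extracts all but $\varepsilon$ of the expected surplus.
\item[(ii)] For every sufficiently small $\alpha>0$, the same conclusion holds with ex post individual rationality, and without assuming that the $u_i$ are unbounded.
\end{itemize}
\end{theorem}

The proof is in the appendix. Part (i) uses rare large fines, as in Mirrlees (1999). It shows that the priors at which risk aversion costs the seller more than $\varepsilon$, such as those identified by Robert (1991), occupy a vanishing fraction of the simplex as the number of types grows.

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{lem:complete}:}
A measure $\mu\in\Delta(T)$ lies in $\cP$ if and only if, for all $i$ and all continuous $\phi:T_i\to{\bf R}$ and $\zeta:T_{-i}\to{\bf R}$,
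\[
\int\phi(t_i)\Big[\zeta(t_{-i})-\int\zeta\,d\pi_i(t_i)\Big]\,d\mu=0.
\]
The integrands are continuous, so $\cP$ is a closed subset of the compact space $\Delta(T)$.

The function $D$ is symmetric and vanishes on the diagonal. It satisfies the triangle inequality, as one sees by gluing two couplings along their common marginal. Since $d\le d^u$, it dominates the Prohorov metric associated with $d$. Hence $D$ is a metric, and its topology is at least as fine as the weak topology.

Let $(\mu_k)$ be a $D$-Cauchy sequence. It is then Cauchy in the Prohorov metric, so it converges weakly to some $\mu\in\cP$. Fix $\eta>0$, and take any $k$ large enough that $D(\mu_k,\mu_l)<\eta$ for all $l\ge k$. Choose couplings $\lambda_l$ of $\mu_k$ and $\mu_l$ with $\lambda_l(d^u>\eta)\le\eta$. A subsequence converges weakly to a coupling $\lambda$ of $\mu_k$ and $\mu$. Because $d^u$ is a supremum of continuous functions, $\{d^u>\eta\}$ is open in $T\times T$. Thus $\lambda(d^u>\eta)\le\eta$, and $D(\mu_k,\mu)\le\eta$. \qed

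\noindent{\bf Proof of Theorem \ref{thm:random}:}
Represent the prior as $p(y)=G_y/\sum_{y'}G_{y'}$, where the $G_y$ are independent copies of a gamma variable $G$ with shape $\alpha$ and scale one. Let $\sigma=\varepsilon/(2n)$. Given $\eta>0$ and fines $M_i\ge0$, consider the following auction. A report profile $s$ is \emph{flagged} if $G_s\le\eta$. In that case there is no sale and each bidder $i$ pays $M_i$. Otherwise the highest bidder buys at his reported value, and every bidder receives $\sigma$.

Let
\[
Q_1=\Pr(G\le\eta),\qquad
Q_0=\frac{{\bf E}\big[G\,{\bf 1}\{G\le\eta\}\big]}{\alpha}\le\frac{\eta}{\alpha}Q_1.
\]
Type $y_i$ reporting $s_i$ is flagged with conditional probability
\[
\frac{\sum_{y_{-i}}G_{y_i,y_{-i}}{\bf 1}\{G_{s_i,y_{-i}}\le\eta\}}{\sum_{y_{-i}}G_{y_i,y_{-i}}}.
\]
The numerator and the denominator are each a sum of $m^{n-1}\ge m$ independent, identically distributed terms with finite sixth moments. The ratio of their means is $Q_0$ if $s_i=y_i$, and $Q_1$ otherwise. By Markov's inequality for sixth moments, each sample average is farther than a fixed amount from its mean with probability $O(m^{-3})$. There are only $nm^2$ triples $(i,y_i,s_i)$. So for any fixed $Q_0'>Q_0$ and $Q_1'<Q_1$, the following event has probability tending to one: every true report is flagged with probability at most $Q_0'$, and every lie with probability at least $Q_1'$.

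On this event, the truth gives bidder $i$ at least
\[
(1-Q_0')u_i(\sigma)+Q_0'u_i(-M_i),
\]
while a lie gives him at most
\[
(1-Q_1')u_i(1+\sigma)+Q_1'u_i(-M_i).
\]
Expected revenue falls short of the expected surplus by at most $Q_0'+\varepsilon/2$.

For (i), take $Q_0'=2Q_0$ and $Q_1'=Q_1/2$, and choose $M_i$ so that $u_i(-M_i)=-2u_i(1+\sigma)/Q_1$. A lie then gives at most zero, while the truth gives at least
\[
(1-2\eta/\alpha)u_i(\sigma)-(4\eta/\alpha)u_i(1+\sigma).
\]
For small $\eta$ this is positive for every $i$, and $Q_0'\le\varepsilon/2$.

For (ii), take $M_i=0$ and $\eta=\alpha^2$. The auction is then ex post individually rational. We have $Q_0\le\alpha$, and
\[
Q_1\ge\frac{e^{-\alpha^2}\alpha^{2\alpha}}{\Gamma(\alpha+1)}\longrightarrow1\qquad\mbox{as }\alpha\to0.
\]
Take $Q_0'=2\alpha$ and $Q_1'=Q_1-\alpha$. For small $\alpha$ we have $(1-Q_0')u_i(\sigma)>(1-Q_1')u_i(1+\sigma)$ for every $i$, and $Q_0'\le\varepsilon/2$. \qed

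\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Becker, G., M. DeGroot, and J. Marschak (1964). Measuring utility by a single-response sequential method. \emph{Behavioral Science} 9.

Bergemann, D., S. Morris, and R. Veiel (2024). A strategic topology on information structures. arXiv:2411.09149.

Brandenburger, A., and E. Dekel (1993). Hierarchies of beliefs and common knowledge. \emph{Journal of Economic Theory} 59.

Chen, Y.-C., A. Di Tillio, E. Faingold, and S. Xiong (2010). Uniform topologies on types. \emph{Theoretical Economics} 5.

Chen, Y.-C., and S. Xiong (2013). Genericity and robustness of full surplus extraction. \emph{Econometrica} 81.

Cr\'emer, J., and R. McLean (1985). Optimal selling strategies under uncertainty for a discriminating monopolist when demands are interdependent. \emph{Econometrica} 53.

Cr\'emer, J., and R. McLean (1988). Full extraction of the surplus in Bayesian and dominant strategy auctions. \emph{Econometrica} 56.

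Dekel, E., D. Fudenberg, and S. Morris (2006). Topologies on types. \emph{Theoretical Economics} 1.

Forges, F. (1990). Universal mechanisms. \emph{Econometrica} 58.

Gilbert, E., F. MacWilliams, and N. Sloane (1974). Codes which detect deception. \emph{Bell System Technical Journal} 53.

Gizatulina, A., and M. Hellwig (2017). The generic possibility of full surplus extraction in models with large type spaces. \emph{Journal of Economic Theory} 170.

Heifetz, A., and Z. Neeman (2006). On the generic (im)possibility of full surplus extraction in mechanism design. \emph{Econometrica} 74.

Kattwinkel, D., A. Niemeyer, J. Preusser, and A. Winter (2022). Mechanisms without transfers for fully biased agents. Working paper.

Kr\"ahmer, D. (2020). Information disclosure and full surplus extraction in mechanism design. \emph{Journal of Economic Theory} 187.

Lopomo, G., L. Rigotti, and C. Shannon (2022). Detectability, duality, and surplus extraction. \emph{Journal of Economic Theory} 204. arXiv:1905.12788.

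McAfee, R. P., and P. Reny (1992). Correlated information and mechanism design. \emph{Econometrica} 60.

Mertens, J.-F., and S. Zamir (1985). Formulation of Bayesian analysis for games with incomplete information. \emph{International Journal of Game Theory} 14.

Mirrlees, J. (1999). The theory of moral hazard and unobservable behaviour: Part I. \emph{Review of Economic Studies} 66.

Myerson, R., and M. Satterthwaite (1983). Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory} 29.

Postlewaite, A., and D. Schmeidler (1986). Implementation in differential information economies. \emph{Journal of Economic Theory} 39.

Rabin, T., and M. Ben-Or (1989). Verifiable secret sharing and multiparty protocols with honest majority. \emph{ACM Symposium on Theory of Computing}.

Robert, J. (1991). Continuity in auction design. \emph{Journal of Economic Theory} 55.

Ronen, A. (2001). On approximating optimal auctions. \emph{ACM Conference on Electronic Commerce}.

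Roth, A., and M. Malouf (1979). Game-theoretic models and the role of information in bargaining. \emph{Psychological Review} 86.

Shamir, A. (1979). How to share a secret. \emph{Communications of the ACM} 22.

Vida, P., and F. Forges (2013). Implementation of communication equilibria by correlated cheap talk: the two-player case. \emph{Theoretical Economics} 8.

\endgroup

\end{document}
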